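\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ex}{\mathbf{E}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\dto}{\xrightarrow{d}}

\title{When are large subgraphs of a random graph\\ normally distributed?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ count the copies in $\G(n,p)$ of a graph $H=H(n)$, where $p$ is bounded away from $1$. With no assumption on the order, degrees or density of $H$, we give a necessary and sufficient condition for $X$ to be asymptotically normal. We prove that the threshold for normality agrees with the threshold for $\Var X=o((\ex X)^2)$ up to a constant factor independent of $H$, and that this factor cannot be removed. We also prove a log-normal law for general $H$, which shows that the transition found by Gao and Sato for matchings is a general phenomenon.
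\end{abstract}

\section{Introduction}

Let $X$ be the number of subgraphs of the binomial random graph $\G(n,p)$ that are isomorphic to a given graph $H$. For fixed $H$, Ruci\'nski~\cite{R} determined exactly when $X$ is asymptotically normal. If $p$ is bounded away from $1$, his condition is equivalent to $\Var X=o((\ex X)^2)$. Spanning graphs behave differently. Janson~\cite{J1} proved that the numbers of perfect matchings and Hamilton cycles are asymptotically log-normal for $p\gg n^{-1/2}$, and Gao~\cite{G} treated further spanning structures. Gao and Sato~\cite{GS} joined the two ends for one family of graphs: the number of matchings with $\ell$ edges is normal for $\ell=o(n\sqrt p)$, and it is log-normal for $\ell=\Omega(n\sqrt p)$ provided that $p\ge n^{-1/8+\eps}$. Behind these results lies a single question. What is the limiting distribution of $X$ when $H$ is an arbitrary graph that may vary with $n$?

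We settle the question of normality for all $H$. Ruci\'nski's condition is always necessary, but in general it is not sufficient. We show that it becomes sufficient, for every $H$, once it is imposed at density $p/K$, where $K$ does not depend on $H$. We also give an exact criterion, analogous to the Lindeberg--Feller theorem. Furthermore, whenever $\Var X\le(\ex X)^2$ at density $p/K$, the count at density $p$ is asymptotically log-normal, unless some subgraph of $H$ has a bounded expected number of copies. For instance, the critical size $n\sqrt p$ found in~\cite{GS} is the critical size for every forest of maximum degree at most $\sqrt{np/200}$.

Earlier work on general growing graphs has had other aims. Riordan~\cite{Rio} proved containment by a second moment calculation in $\G(n,m)$. Together with the criterion in~\cite{G}, such calculations give log-normal laws when the number of edges is the only source of fluctuation. The ratio $X/\ex X$ is also the likelihood ratio for a planted copy of $H$, and detection thresholds for general $H$ are studied in~\cite{EH,YZZ}. Limit laws for this ratio have been obtained for matchings~\cite{WM} and for stars~\cite{NPW}. A transition from normal to log-normal also occurs for independent sets in the percolated hypercube~\cite{RGW}.

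Our proof has two parts. The exact criterion comes from a coupling of $X$ with its zero-bias transform, a notion due to Goldstein and Reinert~\cite{GR}. This coupling is monotone up to a negligible error, which makes the criterion necessary as well as sufficient. The other results use Janson's orthogonal expansion of $X$~\cite{J2}. The difficulty is that the variance may be carried by subgraphs of unbounded size, and higher moments of $X$ may then be too large for the method of moments. We instead apply Stein's method, in the spirit of~\cite{BKR}, to the connected terms with at most $k$ edges. An inequality of the type introduced by Keevash, Lifshitz, Long and Minzer~\cite{KLLM} controls fourth moments at a cost of $C^k$. Connectivity and symmetry give a polynomial gain, which absorbs this cost for logarithmic $k$. The log-normal law then follows from a form of the small subgraph conditioning method~\cite{RW,J3}. We apply it to a planted model with the same edge density as $\G(n,p)$, a device also used in~\cite{WM}.

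As in~\cite{GS}, we assume throughout that $1-p=\Omega(1)$. Our log-normal law allows the contribution of the edge count to be unbounded, but requires that of the other connected subgraphs to be bounded. Thus it does not cover, for example, Hamilton cycles with $p\ll n^{-1/2}$. We do not determine the best value of $K$.

\section{Main results}

Fix $\delta\in(0,1)$ and let $0<p=p(n)\le 1-\delta$. Put $N=\binom n2$ and $t=(1-p)/p\ge\delta$. The graphs that we count have at least one edge and no isolated vertices, and we identify them with their edge sets. Let $H=H(n)$ be any such graph, with at most $n$ vertices and with $h$ edges. Write
\[
\la=\ex X,\qquad s^2=\Var X,\qquad \nu=\nu(p)=s^2/\la^2 .
\]
We call $X$ \emph{asymptotically normal} if $(X-\la)/s\dto\N(0,1)$. We set $\ln 0=-\infty$.

For a graph $F$ with $v(F)\le n$ vertices and $e(F)$ edges, let $N(F,H)$ be the number of copies of $F$ in $H$, and let $N_F=N(F,K_n)$. Define
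\[
w_F=\frac{t^{e(F)}N(F,H)^2}{N_F},\qquad
\Phi=\min_{F\subseteq H}N_Fp^{e(F)},\qquad \Psi=\min\{n,\Phi\}.
\]
Then $\nu=\sum_F w_F$, where sums over $F$ run over isomorphism types (see Section~\ref{s:exp}). In particular $\nu(p)$ decreases from $\infty$ to $0$ on $(0,1)$, and there is a unique $p_H$ with $\nu(p_H)=1$.

\begin{thm}\label{t:threshold}
There is a constant $K=K(\delta)$ such that the following hold for every $H$ and every $p\ge Kp_H$.
\begin{itemize}
\item[(i)] $X$ is asymptotically normal if and only if $\nu\to0$.
\item[(ii)] With $\hat\sigma^2=\ln(1+\nu)$, we have $\big(\ln(X/\la)+\hat\sigma^2/2\big)/\hat\sigma\dto\N(0,1)$ if and only if $\Phi\to\infty$.
\end{itemize}
\end{thm}

\noindent{\bf Remark}: Since $(X-\la)/s\ge-\nu^{-1/2}$, normality forces $\nu\to0$ at every density. Hence, for every $H$,
\[
\nu(p/K)\to0\quad\Longrightarrow\quad X\text{ is asymptotically normal}\quad\Longrightarrow\quad\nu(p)\to0 .
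\]
As $\nu(p)\le p_H/p$ for $p\ge p_H$, the count is normal if $p/p_H\to\infty$, and it is not normal if $p\le p_H$. For fixed $H$ we have $\nu(p/K)=O(\nu(p))$, and we recover Ruci\'nski's theorem for $p\le1-\delta$.\smallskip

The next theorem loses no constant factor. Let $G\sim\G(n,p)$. For a copy $A$ of $H$ in $K_n$, let $I_A$ be the indicator of $A\subseteq G$. Independently of $G$, choose an ordered pair $(A,B)$ of copies with probability $\Cov(I_A,I_B)/s^2$; these numbers are non-negative and sum to $1$. Let
\[
D=X(G\cup A\cup B)-X(G).
\]

\begin{thm}\label{t:exact}
For every $H$, the count $X$ is asymptotically normal if and only if $D/s\to0$ in probability.
\end{thm}

Stars show that Ruci\'nski's condition alone is not sufficient. They behave like the random energy model~\cite{BKL}, an analogy also exploited in~\cite{NPW}.

\begin{prop}\label{p:star}
Fix $p$ and $a\in(0,1)$, and let $H=K_{1,d}$ with $td^2/n\sim a\ln n$. Then $\nu=n^{a-1+o(1)}$. The count is asymptotically normal if $a<1/2$, and is not if $a>1/2$. Consequently, Theorem~\ref{t:threshold} is false for every $K<2$.
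\end{prop}

We deduce Theorem~\ref{t:threshold} from a more general result, which also applies when $\nu\to\infty$. Define
\[
\sigma^2=\sum_{F\text{ connected}}w_F,\qquad \beta^2=w_{K_2}=\frac{th^2}{N},\qquad \tau^2=\sigma^2-\beta^2 .
\]

\begin{thm}\label{t:general}
There is a constant $c=c(\delta)>0$ with the following property. Suppose that $\Phi\to\infty$, $\tau=O(1)$, $\beta^4=o(\min\{h,n\})$ and
\begin{equation}\label{tail}
\sum_{\substack{F\text{ connected}\\ e(F)>c\ln\Psi}}9^{v(F)}w_F=o(\min\{1,\sigma^2\}).
\end{equation}
Then
\begin{equation}\label{lognormal}
\frac{\ln(X/\la)+\sigma^2/2}{\sigma}\dto\N(0,1).
\end{equation}
Moreover, $X$ is asymptotically normal if and only if $\sigma\to0$.
\end{thm}

Let $\Delta$ be the maximum degree of $H$. Let $m_2$ be the least real number at least $1$ such that $e(F)\le 1+m_2(v(F)-2)$ for all $F\subseteq H$.

\begin{cor}\label{c:explicit}
Suppose that $np^{m_2}\ge200\Delta^2$.
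\begin{itemize}
\item[(i)] $X$ is asymptotically normal if and only if $h=o(n\sqrt p)$.
\item[(ii)] If $h^2\Delta^2=O(n^3p^{m_2+1})$ and $\beta^4=o(\min\{h,n\})$, then \eqref{lognormal} holds.
\end{itemize}
\end{cor}

\noindent{\bf Remark}: Forests have $m_2=1$ and planar graphs have $m_2\le3$. For a matching with $\ell$ edges, $\tau=0$ and Theorem~\ref{t:general} needs only $\ell^3=o(n^4p^2)$. This contains the distributional results of~\cite{GS} and the range $p\gg n^{-1/2}$ conjectured there.

\section{Proof of Theorem~\ref{t:exact} and Proposition~\ref{p:star}}

We use Stein's criterion in the following standard form. Random variables $Z_n$ with mean $0$ and variance $1$ converge to $\N(0,1)$ if $\ex[Z_nf(Z_n)-f'(Z_n)]\to0$ for every smooth $f$ with $f$, $f'$ and $f''$ bounded.

\begin{proof}[Proof of Theorem~\ref{t:exact}]
If $A\cap B\not\subseteq G$, let $G^-=G$. Otherwise, obtain $G^-$ from $G$ by resampling the edges of $A\cap B$, conditioned on not all being present. Thus $G^-\subseteq G$, and given $(A,B)$ the graph $G^-$ is distributed as $G$ conditioned on $A\cap B\not\subseteq G$. Let $U$ be uniform on $[0,1]$ and independent of everything else, and put
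\[
X^*=(1-U)\,X\big(G^-\cup(B\setminus A)\big)+U\,X(G\cup A\cup B).
\]
We claim that, for every continuously differentiable $f$,
\begin{equation}\label{zerobias}
\ex[(X-\la)f(X)]=s^2\,\ex f'(X^*).
\end{equation}
The left side equals $\sum_Ap^h\,\ex[f(X(G\cup A))-f(X(G))]$. We use the identity $f(x_1)-f(x_0)=(x_1-x_0)\ex f'((1-U)x_0+Ux_1)$ and
\[
X(G\cup A)-X(G)=\sum_B\mathbf 1[B\setminus A\subseteq G,\ A\cap B\not\subseteq G].
\]
The event in the last sum has probability $\Cov(I_A,I_B)/p^h$. Conditioned on it, $G$ is distributed as $G^-\cup(B\setminus A)$. This proves~\eqref{zerobias}.

Next we show that $X-X(G^-)=o_p(s)$. Fix $j$. The probability that $|A\cap B|>j$ and $G^-\ne G$ is at most $(1-\delta)^j$. Each edge of $K_n$ lies on average in $\la h/N$ copies of $H$ in $G$. So if $|A\cap B|\le j$, the conditional expectation of $X-X(G^-)$ is at most $j\la h/N$. This is $o(s)$, because $s\ge\la\beta\ge\la h\sqrt{\delta/N}$. Letting $j\to\infty$ proves the assertion. Since $X(G^-)+UD\le X^*\le X+D$, we obtain
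\begin{equation}\label{sandwich}
X+UD-o_p(s)\le X^*\le X+D .
\end{equation}

Put $Z=(X-\la)/s$ and $Z^*=(X^*-\la)/s$. If $D=o_p(s)$, then $Z^*-Z\to0$ in probability, and \eqref{zerobias} verifies Stein's criterion. Conversely, suppose that $Z\dto\N(0,1)$. Since $\ex Z^2=1$, the variables $Z^2$ are uniformly integrable. Take $f$ with $f'=\arctan$. Then \eqref{zerobias} and Gaussian integration by parts give
\[
\ex\arctan Z^*=\ex[Zf(Z)]=\ex\arctan Z+o(1).
\]
By \eqref{sandwich}, the non-negative variable $\arctan(Z+UD/s)-\arctan Z$ has expectation $o(1)$. As $Z$ is tight, $UD/s\to0$ in probability, and hence so does $D/s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:star}]
Let $J$ be the number of edges shared by two independent uniformly random copies of $H$. Then $\nu=\ex[p^{-J}-1]$, and the law of $(A,B)$ is that of the two copies reweighted by $p^{-J}-1$. Copies with different centres contribute $O(d^2/n^2)$ to $\nu$. The centres coincide with probability $1/n$, and given this,
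\[
\ex p^{-J}=\sum_j t^j\binom dj^2\Big/\binom{n-1}j=n^{a+o(1)}.
\]
Indeed, the $j$th term is at most $(td^2/(n-1))^j/j!$, and is asymptotic to this for $j=O(\ln n)$. Thus $\nu=n^{a-1+o(1)}$. The same bound gives $\ex(2/p)^J=n^{O(1)}$. Hence, with probability tending to $1$, the stars $A$ and $B$ have a common centre $x$ and share $o(d)$ edges.

The degree of $x$ in $G\cup A\cup B$ is then $np+(2+o_p(1))d(1-p)$. As $\la/n=\binom{n-1}dp^d$, the number of copies centred at $x$ is
\[
\frac\la n\exp\Big((1+o_p(1))\sum_{i<d}\frac{t(2d-i)}n\Big)=\la n^{3a/2-1+o_p(1)},
\]
whereas in $G$ it is $O_p(\la/n)$. The new copies centred at the leaves of $A\cup B$ have expected number $O(\la d^2/n^2)=o(s)$. Therefore $D/s=n^{a-1/2+o_p(1)}+o_p(1)$, and Theorem~\ref{t:exact} applies.

Finally, replacing $p$ by $p/K$ replaces $a$ by $a(K-p)/(1-p)$. If $K<2$, this is less than $1$ for some small $p$ and some $a\in(1/2,1)$. Then $p\ge Kp_H$ for large $n$ and $\nu\to0$, but $X$ is not asymptotically normal.
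\end{proof}

\section{Proof of Theorem~\ref{t:general}}

\subsection{The orthogonal expansion}\label{s:exp}

We begin with three facts that hold for all $H$ and $p$. Let $\HH,\HH'$ be independent uniformly random copies of $H$ in $K_n$, and let $J=|\HH\cap\HH'|$. Let $\xi_e$ indicate that the edge $e$ is present, and put $\gamma=(p(1-p))^{-1/2}$ and $\chi_e=\gamma(\xi_e-p)$. For a set $S$ of edges write $\chi_S=\prod_{e\in S}\chi_e$; the products $y_S$, $\zeta_S$ and $\psi_S$ below are defined likewise. The $\chi_S$ are orthonormal. Since $\xi_e/p=1+\sqrt t\chi_e$,
\[
L:=X/\la=\sum_Sa_S\chi_S,\qquad\text{where } a_S=t^{|S|/2}\,\pr(S\subseteq\HH).
\]
If $S$ is a copy of $F$, then $\pr(S\subseteq\HH)=N(F,H)/N_F$. Hence $\sum_{S\cong F}a_S^2=w_F$, and
\begin{equation}\label{var}
1+\nu=1+\sum_Fw_F=\ex(1+t)^J=\ex p^{-J}.
\end{equation}
A given copy of $F$ in $\HH'$ lies in $\HH$ with probability at least $1/N_F$. So $\nu\ge(p^{-e(F)}-1)/N_F$ for every $F\subseteq H$, and therefore
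\begin{equation}\label{nuPhi}
\nu\ge\delta/\Phi .
\end{equation}
Lastly, let $F$ have $v\le n$ vertices and consist of $m_i$ components of type $F_i$, for distinct types $F_i$. We have $N(F,H)\le\prod_iN(F_i,H)^{m_i}/m_i!$ and $N_F\ge([n]_v/n^v)\prod_iN_{F_i}^{m_i}/m_i!$, where $[n]_v=n!/(n-v)!\ge n^v\me^{-v^2/n}$. Thus
\begin{equation}\label{product}
w_F\le \me^{v^2/n}\prod_i\frac{w_{F_i}^{m_i}}{m_i!}.
\end{equation}

For the rest of this section assume the hypotheses of Theorem~\ref{t:general}, and put $k=\lfloor c\ln\Psi\rfloor$. The letter $C$ denotes constants that depend only on $\delta$. We choose $c<1/4$ so small that $C^k\Psi^{-1/4}\to0$ for each of the finitely many such constants that occur. Let $\Cc$ be the family of connected edge sets $S$ with $1\le|S|\le k$ and $a_S>0$, and let $\Cc_2$ consist of its members with at least two edges. Define
\[
g=\sum_{S\in\Cc}a_S\chi_S,\qquad g_2=\sum_{S\in\Cc_2}a_S\chi_S,\qquad g_1=g-g_2=\frac{h}{Np}(m-Np),
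\]
where $m$ is the number of edges of the random graph. By \eqref{tail}, $\Var g\sim\sigma^2$ and $\Var g_2=\tau^2+o(1)$.

Let $u=h/(N-h)$ and $\eps=tu$. We have $h(th/N)^2=\beta^4/h\to0$, so $\eps\sim th/N$. Also $t/N\le1/(Np)\le1/\Psi$. It follows that
\begin{equation}\label{eps}
u=O(\eps),\qquad h\eps^2\to0,\qquad\beta^2\eps\to0,\qquad\eps=O(\Psi^{-1/3}).
\end{equation}

\begin{lemma}\label{l:second}
If $t\le t'\le t(1+O(\eps))$, then $\ex(1+t')^J\le\exp\big(\sigma^2+o(\min\{1,\sigma^2\})\big)$.
\end{lemma}

Let $p_1=p(1-\eps)$, so that $1-p_1=(1-p)(1+u)$. Let $Q$ be the law of $\G(n,p_1)\cup\HH$, and let $M$ be its density with respect to $\G(n,p)$. Put $y_e=1$ if $e\in\HH$, and $y_e=-u$ otherwise. Given $\HH$, the density is $\prod_e(1+\sqrt t\,y_e\chi_e)$. Averaging over $\HH$ gives two expressions for $M$:
\begin{equation}\label{M}
M=L\,(1-\eps)^{m-h}(1+u)^{N-m}=\sum_Sb_S\chi_S,\qquad\text{where } b_S=t^{|S|/2}\,\ex y_S .
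\end{equation}
Define $t'$ by $1+t'=(1+t)(1+\eps u)(1-\eps)^{-2}$, so that $t'=t(1+O(\eps))$. Multiplying the conditional densities for $\HH$ and $\HH'$ and taking expectations edge by edge, we find
\[
\ex M^2=\ex\big[(1+t)^J(1-\eps)^{2(h-J)}(1+\eps u)^{N-2h+J}\big]\le \me^{-2h\eps+N\eps u}\,\ex(1+t')^J .
\]
Here $-2h\eps+N\eps u=-\beta^2(1-u^2)=-\beta^2+o(1)$. So Lemma~\ref{l:second} gives
\begin{equation}\label{M2}
\ex M=1,\qquad\sum_Sb_S^2=\ex M^2\le \me^{\tau^2+o(1)}=O(1).
\end{equation}

For the next lemma, let $\Dc$ be $\Cc$ or $\Cc_2$, assumed non-empty, and let $\alpha^2=\sum_{S\in\Dc}a_S^2$. For a set $W$ of edges, define
\[
\kappa_W=\sum a_Sa_{S'}\gamma^{|W\cap S\cap S'|},
\]
where the sum is over ordered pairs $S,S'\in\Dc$ that share a vertex and satisfy $S\triangle S'\subseteq W\subseteq S\cup S'$.

\begin{lemma}\label{l:clt}
We have $\sum_{W\ne\varnothing}\kappa_W^2\le C^k\Psi^{-1/2}\alpha^4$ and $\alpha^{-1}\sum_{S\in\Dc}a_S\chi_S\dto\N(0,1)$.
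\end{lemma}

\begin{lemma}\label{l:shift}
If $\tau\to\tau_0>0$, then $g_2\dto\N(\tau_0^2,\tau_0^2)$ under $Q$.
\end{lemma}

The three lemmas are proved in Sections~\ref{s:second}--\ref{s:shift}. We first deduce the theorem from them.

\begin{proof}[Proof of Theorem~\ref{t:general}]
If $X$ is asymptotically normal, then $\sigma^2\le\nu\to0$. For the other assertions we may pass to a subsequence along which $\tau\to\tau_0<\infty$, and either $\sigma\to0$ or $\sigma=\Omega(1)$. By Lemma~\ref{l:clt}, $g/\sigma\dto\N(0,1)$.

Suppose that $\sigma\to0$. Lemma~\ref{l:second} and \eqref{var} give $\nu\sim\sigma^2$, so $\ex(L-1-g)^2=\nu-\Var g=o(\sigma^2)$. Hence $X$ is asymptotically normal. Since $\ln L=(L-1)(1+o_p(1))$, \eqref{lognormal} holds too.

Now suppose that $\sigma=\Omega(1)$. We claim that
\begin{equation}\label{logM}
\ln M=g_2-\tau^2/2+o_p(1).
\end{equation}
If $\tau_0=0$, this follows from \eqref{M2}. Otherwise, let $Z\sim\N(0,\tau_0^2)$ and $\phi_\omega(x)=\min\{\omega,\me^{x-\tau_0^2/2}\}$. By \eqref{M2} and Lemmas~\ref{l:clt} and~\ref{l:shift},
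\[
\limsup_{n\to\infty}\ex\big(M-\phi_\omega(g_2)\big)^2\le \me^{\tau_0^2}-2\,\ex\phi_\omega(Z+\tau_0^2)+\ex\phi_\omega(Z)^2 .
\]
Both expectations on the right tend to $\me^{\tau_0^2}$ as $\omega\to\infty$. As $g_2$ is tight, \eqref{logM} follows.

Expanding the logarithms in \eqref{M}, and using $p\eps=(1-p)u$, we get
\begin{align*}
\ln(L/M)&=(m-Np)\ln\frac{1+u}{1-\eps}-(Np-h)\ln(1-\eps)-N(1-p)\ln(1+u)\\
&=g_1(1+O(\eps))+\tfrac12Ntu^2-h\eps+O(h\eps^2).
\end{align*}
Since $g_1=O_p(\beta)$, \eqref{eps} shows that this is $g_1-\beta^2/2+o_p(1)$. Together with \eqref{logM}, we obtain $\ln L=g-\sigma^2/2+o_p(1)$, which gives \eqref{lognormal}.
\end{proof}

\subsection{Proof of Lemma~\ref{l:second}}\label{s:second}

Let $w'_F=(t'/t)^{e(F)}w_F$. Call a connected $F\subseteq H$ \emph{small} if $e(F)\le k$, and \emph{large} otherwise. By \eqref{eps},
\[
\sum_{F\text{ small}}w'_F\le\sigma^2+O(\beta^2\eps+k\eps\tau^2)=\sigma^2+o(\min\{1,\sigma^2\}).
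\]
Every $F\subseteq H$ satisfies $e(F)\le\sqrt h\,v(F)$, so $(t'/t)^{e(F)}\le \me^{o(1)v(F)}$. As $\me^2<9$, \eqref{tail} gives
\[
\sum_{F\text{ large}}\me^{2v(F)}w'_F=o(\min\{1,\sigma^2\}).
\]
If a graph with $v\le n$ vertices has $x$ of them in small components, then $v^2/n\le x^2/n+2(v-x)$. We apply \eqref{var} and \eqref{product} with $t'$ in place of $t$, and sum over the multiplicities of the components. This yields
\[
\ex(1+t')^J\le\exp\Big(\sum_{F\text{ small}}w'_F+\sum_{F\text{ large}}\me^{2v(F)}w'_F\Big)\;\ex\big[\me^{Y^2/n};\,Y\le n\big],
\]
where $Y=\sum_{F\text{ small}}v(F)Y_F$ and the $Y_F$ are independent Poisson variables with means $w'_F$. Splitting according to whether $Y\le\sqrt n$, we bound the last expectation by
\[
1+\frac{2\,\ex Y^2}n+\me^{-\sqrt n}\,\ex \me^{2Y}.
\]
Small graphs have at most $k+1$ vertices. Hence $\ex Y^2=O(\beta^4+\beta^2+k^2\tau^2)$, which is $o(n\min\{1,\sigma^2\})$. Also $\ln\ex \me^{2Y}=O(\beta^2+\me^{2k})=o(\sqrt n)$, since $c<1/4$. As $\sigma^2\ge\beta^2\ge\delta/N$, the expectation is at most $1+o(\min\{1,\sigma^2\})$.\qed

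\subsection{Proof of Lemma~\ref{l:clt}}\label{s:clt}

Rescale the coefficients so that $\alpha=1$. All sums over $S$ are over $\Dc$ unless stated otherwise, and $V(S)$ is the vertex set of $S$.

We have $\chi_e^2=1+\gamma_0\chi_e$ with $|\gamma_0|=|1-2p|\gamma\le\gamma$. Let $\zeta_e$ be independent variables with mean $0$ that take the two roots of $z^2=1+\gamma z$ as values. Then $\ex\zeta_e^2=1$, $\ex\zeta_e^3=\gamma$ and $\ex\zeta_e^4=1+\gamma^2$. These moments are non-negative and dominate the absolute values of the corresponding moments of $\chi_e$.

We need a variant of an inequality from~\cite{KLLM}. If $f=\sum_Sf_S\zeta_S$, where $S$ runs over all edge sets and the $f_S$ lie in a Euclidean space, then
\begin{equation}\label{hyper}
\ex\|f\|^4\le\sum_R(3\gamma^2)^{|R|}\Big(\sum_{S\supseteq R}4^{|S\setminus R|}\|f_S\|^2\Big)^2 .
\end{equation}
To see this, note that for vectors $f_0,f_1$,
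\begin{align*}
\ex\|f_0+\zeta_ef_1\|^4&\le\|f_0\|^4+6\|f_0\|^2\|f_1\|^2+4\gamma\|f_0\|\|f_1\|^3+(1+\gamma^2)\|f_1\|^4\\
&\le\big(\|f_0\|^2+4\|f_1\|^2\big)^2+3\gamma^2\|f_1\|^4 .
\end{align*}
Now induct on the number of variables, applying the induction hypothesis to $(f_0,2f_1)$ and to $f_1$.

Let $\rho(R)=\sum_{S\supseteq R}a_S^2$. Each $S\in\Dc$ has at most $2^k$ subsets, so $\sum_R\rho(R)\le2^k$. By symmetry, $\rho(R)\le2^k/N_R$ for $R\ne\varnothing$. If moreover $\rho(R)>0$, then $R$ is isomorphic to a subgraph of $H$, so $N_Rp^{|R|}\ge\Phi$. Since $\gamma^2\le1/(\delta p)$, it follows that
\begin{equation}\label{spread}
\sum_{R\neq\varnothing}\gamma^{2|R|}\rho(R)^2\le(4/\delta)^k/\Phi .
\end{equation}
Put $\hat g=\sum_Sa_S\zeta_S$, and for a vertex $x$ put $\hat g_x=\sum_{S:\,x\in V(S)}a_S\zeta_S$. Each $S$ has at most $k+1$ vertices. So $\sum_{S:\,x\in V(S)}a_S^2\le(k+1)/n$ by symmetry, and
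\[
\sum_x\Big(\sum_{S\supseteq R,\ x\in V(S)}a_S^2\Big)^2\le(k+1)\rho(R)^2 .
\]
We apply \eqref{hyper} to $\hat g$ and to each $\hat g_x$, treating $R=\varnothing$ separately and using \eqref{spread} for the other terms. The result is
\begin{equation}\label{fourth}
\ex\hat g^4\le C^k,\qquad\sum_x\ex\hat g_x^4\le C^k\Big(\frac1n+\frac1\Phi\Big)\le\frac{2C^k}\Psi .
\end{equation}

Write $S\sim S'$ if $S$ and $S'$ share a vertex. By $\zeta_e^2=1+\gamma\zeta_e$, we have $\sum_{S\sim S'}a_Sa_{S'}\zeta_S\zeta_{S'}=\sum_W\kappa_W\zeta_W$. Hence
\[
\sum_{W\ne\varnothing}\kappa_W^2=\sum_{S_1\sim S_2,\ S_3\sim S_4}a_{S_1}a_{S_2}a_{S_3}a_{S_4}\Cov(\zeta_{S_1}\zeta_{S_2},\zeta_{S_3}\zeta_{S_4}).
\]
Each covariance is at most $\ex[\zeta_{S_1}\zeta_{S_2}\zeta_{S_3}\zeta_{S_4}]$. This is non-negative, and it is zero unless every edge of the union lies in at least two of the four sets.

Suppose that every edge does so, but that no vertex lies in three of the sets $V(S_i)$. At a common vertex of $S_1$ and $S_2$, these two sets must have the same edges. The other ends of these edges are again common vertices. By connectivity $S_1=S_2$, and similarly $S_3=S_4$. These two graphs are vertex-disjoint, so the covariance vanishes. Thus only quadruples with a vertex in three of the sets contribute, and
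\[
\sum_{W\ne\varnothing}\kappa_W^2\le4\sum_x\ex[\hat g\,\hat g_x^3]\le4\Big(\sum_x\ex[\hat g^2\hat g_x^2]\Big)^{1/2}\Big(\sum_x\ex\hat g_x^4\Big)^{1/2}.
\]
All mixed moments are non-negative, so $\sum_x\ex[\hat g^2\hat g_x^2]\le(k+1)\ex\hat g^4$. The first assertion now follows from \eqref{fourth}.

For the second assertion, let $Z=\sum_Sa_S\chi_S$, and define
\[
Z_x=\sum_{S:\,x\in V(S)}a_S\chi_S,\qquad Z'_x=\sum_{S:\,x\in V(S)}\frac{a_S}{v(S)}\chi_S,\qquad\Gamma=\sum_xZ'_xZ_x .
\]
Then $Z=\sum_xZ_x'$ and $\ex\Gamma=1$. The variable $Z-Z_x$ depends only on the edges that avoid $x$, and given these edges $Z'_x$ has mean $0$. So, for $f$ as in Stein's criterion,
\[
\ex[Zf(Z)]=\sum_x\ex\big[Z'_x\big(f(Z)-f(Z-Z_x)\big)\big]=\ex[\Gamma f'(Z)]+O\Big(\sum_x\ex\big[|Z'_x|Z_x^2\big]\Big).
\]
We have $\sum_x\ex (Z_x')^2\le1$ and $\ex Z_x^4\le\ex\hat g_x^4$. Hence the error term is $o(1)$, by the Cauchy--Schwarz inequality and \eqref{fourth}. Finally,
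\[
\Gamma=\sum_{S\sim S'}\frac{|V(S)\cap V(S')|}{v(S)}\,a_Sa_{S'}\chi_S\chi_{S'},
\]
so the coefficient of $\chi_W$ in $\Gamma$ is at most $\kappa_W$ in absolute value. Therefore $\Var\Gamma\to0$, and Stein's criterion holds.\qed

\subsection{Proof of Lemma~\ref{l:shift}}\label{s:shift}

Here we take $\Dc=\Cc_2$, and $S,S'$ range over $\Cc_2$. Couple $G_1\sim\G(n,p_1)$ and $G\sim\G(n,p)$ independently for each edge, so that $G_1\subseteq G$, and take $\HH$ independent of both. We keep the notation $\chi_e$ for the variables of $G$. The corresponding variables of $G_1\cup\HH$ are $\sqrt t\,y_e+\psi_e$, where $\psi_e=0$ for $e\in\HH$, and $\psi_e=\gamma(\mathbf 1[e\in G_1]-p_1)$ otherwise. Given $\HH$, the pairs $(\psi_e,\chi_e)$ are independent and centred, and $\ex\psi_e^2\le1+u$. Note that $(1+u)^k\to1$. Expanding the products gives
\begin{equation}\label{split}
g_2(G_1\cup\HH)=\sum_Sa_St^{|S|/2}y_S+\sum_Sa_S\psi_S+\sum_{T\ne\varnothing}r_T\psi_T,
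\end{equation}
where $r_T=\sum_{S\supsetneq T}a_St^{|S\setminus T|/2}y_{S\setminus T}$. We treat the three sums in turn.

\emph{The first sum tends to $\tau_0^2$.} By symmetry it does not depend on $\HH$, so it equals its mean $\sum_Sa_Sb_S$. Put $z=tu^2=O(\beta^2/n^2)$, so that $nz=o(n^{-1/2})$. From $\mathbf 1[e\in\HH]=(y_e+u)/(1+u)$ we get
\[
(1+u)^{|S|}a_S-b_S=z^{|S|/2}+\sum_{\varnothing\ne T\subsetneq S}z^{|S\setminus T|/2}b_T .
\]
A connected set can be built from any non-empty subset by adding edges one at a time, each meeting a vertex already present. So there are at most $Nj!\,n^{j-1}$ connected sets with $j$ edges. Likewise, a given $T\ne\varnothing$ lies in at most $((k+1)n)^j$ sets $S$ with $|S\setminus T|=j$. Consequently
\[
\sum_Sz^{|S|}\le2Nnz^2\sum_{j\ge0}(knz)^j=O(\beta^4/n)=o(1),
\]
and, by the Cauchy--Schwarz inequality and \eqref{M2},
\[
\sum_S\Big(\sum_{\varnothing\ne T\subsetneq S}z^{|S\setminus T|/2}b_T\Big)^2\le2^k\sum_Tb_T^2\sum_{j\ge1}((k+1)nz)^j=O(2^kkn^{-1/2})=o(1).
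\]
Thus $\sum_S(a_S-b_S)^2\to0$, and $\sum_Sa_Sb_S\to\tau_0^2$.

\emph{The second sum tends to $\N(0,\tau_0^2)$ in distribution.} Given $\HH$, the variables $\psi_S-\chi_S$ are orthogonal. For $e\notin\HH$ we have $\ex(\psi_e-\chi_e)^2\le\gamma^2(p-p_1)=O(\eps)$. Replacing one factor at a time, we get $\ex(\psi_S-\chi_S)^2=O(k^2\eps)$ if $S\cap\HH=\varnothing$. Otherwise this expectation is $1$, and that case has probability at most $kh/N=O(k\eps)$. So the second sum differs from $g_2(G)$ by $o(1)$ in $L^2$, and Lemma~\ref{l:clt} applies.

\emph{The third sum tends to $0$ in $L^2$.} By orthogonality it suffices to show that $\sum_{T\ne\varnothing}\ex r_T^2\to0$. Consider $S,S'\supsetneq T$, and let $I=(S\cap S')\setminus T$. Since $y_e^2=(1-u)y_e+u$, the contribution of this pair to $\ex r_T^2$ is
\[
a_Sa_{S'}\sum_{I'\subseteq I}(1-u)^{|I'|}\,t^{|I'|/2}\,\eps^{|I\setminus I'|}\,b_W,\qquad\text{where }W=(S\triangle S')\cup I'.
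\]
Here $S\sim S'$, $I'=W\cap S\cap S'$ and $\sqrt t\le\gamma$. Each triple $(S,S',W)$ arises from at most $2^k$ sets $T$. If $W=\varnothing$, then $S=S'$ and $I\setminus I'=S\setminus T$ is non-empty, so the term carries a factor $\eps$. Therefore
\[
\sum_{T\ne\varnothing}\ex r_T^2\le2^k\sum_{W\ne\varnothing}|b_W|\kappa_W+2^k\eps\sum_Sa_S^2=O(C^k\Psi^{-1/4})=o(1),
\]
by the Cauchy--Schwarz inequality, \eqref{eps}, \eqref{M2} and Lemma~\ref{l:clt}. The lemma now follows from \eqref{split}.\qed

\section{Proof of Theorem~\ref{t:threshold} and Corollary~\ref{c:explicit}}

\begin{proof}[Proof of Theorem~\ref{t:threshold}]
Let $K=9\me^{3/c}$, with $c$ as in Theorem~\ref{t:general}. Since $p\ge Kp_H$, we have $(1-p_H)/p_H\ge Kt$, and hence
\begin{equation}\label{slack}
\sum_FK^{e(F)}w_F\le1 .
\end{equation}
The necessity in (i) was noted in Section~2. For the necessity in (ii), let $F$ attain the minimum in $\Phi$. Harris's inequality gives
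\[
\pr(X=0)\ge(1-p^{e(F)})^{N_F}\ge \me^{-\Phi/\delta},
\]
so convergence forces $\Phi\to\infty$.

Now assume that $\Phi\to\infty$; by \eqref{nuPhi}, this is the case if $\nu\to0$. We check the hypotheses of Theorem~\ref{t:general}. By \eqref{slack}, $\sigma\le1$. So $\tau=O(1)$, $\beta^4=o(n)$ and $\beta^4/h=\beta^3\sqrt{t/N}\le\Phi^{-1/2}\to0$. Connected graphs have $v(F)\le e(F)+1$, so the left side of \eqref{tail} is at most
\[
9(9/K)^{c\ln\Psi}=9\Psi^{-3}.
\]
It remains to show that $\sigma^2=\Omega(\Psi^{-2})$. First, $\sigma^2\ge\beta^2\ge\delta n^{-2}$. Second, the Cauchy--Schwarz inequality and \eqref{slack} give $\sum_{F\text{ connected}}\me^{v(F)}w_F\le3\sigma$. By \eqref{nuPhi} and \eqref{product}, it follows that $\delta/\Phi\le\nu\le \me^{3\sigma}-1=O(\sigma)$. Thus \eqref{tail} holds.

Theorem~\ref{t:general} now gives (i), since $\sigma^2\le\nu$, and it gives \eqref{lognormal}. To obtain (ii), we show that $\hat\sigma\sim\sigma$. Lemma~\ref{l:second} gives $\hat\sigma^2\le(1+o(1))\sigma^2$. Along a subsequence with $\sigma\to0$, the reverse inequality follows from $\nu\ge\sigma^2$. Along a subsequence with $\sigma\to\sigma_0>0$, \eqref{lognormal} and Fatou's lemma give $\liminf\ex L^2\ge \me^{\sigma_0^2}$, as required.
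\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:explicit}]
Let $\theta=\Delta^2/(np^{m_2})\le1/200$. Note that $\beta^2=\Theta(h^2/(n^2p))$. Normality forces $\beta^2\le\nu\to0$, which proves the necessity in (i). If $\beta\to0$, then the hypotheses of (ii) hold. So we may assume these hypotheses, that is, $\beta^2\theta=O(1)$ and $\beta^4=o(\min\{h,n\})$.

Let $S$ be a graph with components of orders $v_1,\dots,v_r$. It has at most $\prod_i2h\Delta^{v_i-2}$ embeddings into $H$. Since $[n]_v\ge(n/\me)^v$,
\begin{equation}\label{embed}
\pr(S\subseteq\HH)\le\prod_{i=1}^r\frac{2\me^2h}{n^2}\Big(\frac{\me\Delta}n\Big)^{v_i-2}.
\end{equation}
If $S\subseteq H$, then $\pr(S\subseteq\HH)\ge1/N_S$ and $|S|\le\sum_i(1+m_2(v_i-2))$. Hence
\[
\frac1{N_Sp^{|S|}}\le\prod_{i=1}^r\frac{15h}{n^2p}(\me\theta)^{v_i-2}.
\]
As $h/(n^2p)=O(\beta^2/h)\to0$, this shows that $\Phi\to\infty$. (For a matching every $v_i$ equals $2$, and no assumption on $\theta$ is needed.)

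The graph $H$ has at most $h(2\me\Delta)^{j-2}$ connected vertex sets of size $j$. This follows by contracting an edge, since a graph of maximum degree $d$ has at most $(\me d)^{i-1}$ connected $i$-sets through a given vertex. For each such set, the sum of $t^{|S|}$ over the edge sets $S\subseteq H$ inside it is at most $p^{-1-m_2(j-2)}$. By \eqref{embed},
\[
\sum_{\substack{F\text{ connected}\\ v(F)=j}}w_F=\sum_{\substack{S\subseteq H\text{ connected}\\ v(S)=j}}t^{|S|}\,\pr(S\subseteq\HH)=O\big(\beta^2(15\theta)^{j-2}\big),
\]
uniformly in $j$. Hence $\tau^2=O(\beta^2\theta)=O(\min\{1,\beta^2\})$. A graph with more than $c\ln\Psi$ edges has more than $\sqrt{c\ln\Psi}$ vertices. So the left side of \eqref{tail} is
\[
O(\beta^2\theta)\sum_{j>\sqrt{c\ln\Psi}}(135\theta)^{j-3}=o(\min\{1,\beta^2\}),
\]
because $135\theta\le135/200<1$. Theorem~\ref{t:general} now gives (ii). If $\beta\to0$, then $\sigma\to0$, and it gives the sufficiency in (i) as well.
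\end{proof}

\end{document}
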